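\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Ex}{\mathbb E}

\begin{document}
\title{Intensity pseudo-localization in the mode-locked random laser:\\ a proof and a sharp condition on the couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the spherical mode-locked 4-phasor model has a pseudo-localized phase in the thermodynamic limit, and we determine for which couplings this happens. For bounded symmetric couplings the participation ratio of $N$ modes is $Y_2=(\ln N)^{-1/3}$, up to powers of $\ln\ln N$, at every fixed temperature. The intensity is then far from equipartition, yet no mode takes a finite fraction of it. The phase sets in through a first-order transition at a temperature $(\ln N)^{1/3+o(1)}$. For coupling tails $\exp(-t^\gamma)$, pseudo-localization holds if $\gamma>3$ and gives way to true condensation if $2\le\gamma<3$, which includes the Gaussian case.
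\end{abstract}

\section{Introduction}

This paper concerns the way in which the modes of a strongly pumped random laser share their total intensity. The question is whether an equilibrium state between equipartition and condensation on a few modes can survive when the number $N$ of modes goes to infinity.

Condensation is a familiar effect of a hard global constraint on unbounded variables. In the discrete nonlinear Schr\"odinger equation it is preceded by an intermediate regime, which is a finite-size effect \cite{GILM}. In spherical models of interacting waves it appears when the interaction network is diluted enough \cite{AIL}. In a mode-locked laser, frequency matching leaves $O(N^3)$ of the $O(N^4)$ quadruplets of modes, and this dilution is marginal by power counting.

Niedda, Leuzzi and Gradenigo \cite{NLG} simulated this marginal model with Gaussian couplings and $N\le104$, building on \cite{GAL,NGLP}. Below the glass temperature they found a participation ratio $Y_2\sim N^{-\Psi}$ with $\Psi$ between $0.35$ and $0.5$. They proposed that this \emph{pseudo-localized} phase persists at large $N$, and they left its analytic control as an open problem. Benedetti and Leuzzi \cite{BL} later extended the power counting to other constraints and simulated one that avoids the phenomenon. To our knowledge, the existence of the phase has not been proved for any distribution of the couplings.

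The closest rigorous results are of two kinds. In fully connected spherical models the free energy is universal under a moment condition \cite{SS}, whereas very heavy tails let the largest couplings dominate \cite{Kim}. For random tensors with a prescribed sparsity pattern, Dai and Wang \cite{DW}, sharpening \cite{Boe}, found the order of the injective norm for Gaussian entries. On the mode-locked network their theorem gives a norm of order $\sqrt{\ln N}$. For bounded entries it gives only the same upper bound, which turns out not to be sharp, and it does not describe the intensity distribution.

We prove that the pseudo-localized phase exists whenever the couplings are bounded, or more generally have tails $\exp(-t^\gamma)$ with $\gamma>3$. Its participation ratio vanishes as a power of $\ln N$, not of $N$. The exponent $3$ is sharp: for $2\le\gamma<3$ the intensity condenses. So the connectivity alone does not decide the phase, and the extrapolation $\Psi>0$ fails at large $N$ in both regimes.

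The main tool is a bound on the interaction energy of all flat spectra at once. Its proof combines chaining \cite{Tal}, a weighted form of an argument of Shkredov and Yekhanin on popular sums \cite{SY}, and Maurey's sampling method \cite{Pis}. All the steps are proved below.

\section{Model and Objectives}

The amplitudes $a_1,\dots,a_N\in\mathbb C$ obey $\sum_k|a_k|^2=N$, and
\begin{equation}
\mathcal H[a]=-\sum_{\mathbf k\in\mathcal R}\big(J_{\mathbf k}\,\bar a_{k_1}a_{k_2}\bar a_{k_3}a_{k_4}+\text{c.c.}\big),\qquad J_{\mathbf k}=\frac{\xi_{\mathbf k}}{2N}.
\end{equation}
For each set of four distinct modes that can be ordered so that
\begin{equation}\label{fmc}
k_1-k_2+k_3-k_4=0,
\end{equation}
the set $\mathcal R$ contains one such ordering. Equation \eqref{fmc} is read in $\mathbb Z$ for free boundary conditions and modulo $N$ for periodic ones. Our results hold for both.

The $\xi_{\mathbf k}$ are independent copies of a symmetric variable $\xi$. Its law does not depend on $N$, is not concentrated at zero, and satisfies
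\begin{equation}\label{tail}
\Prob(|\xi|>t)\le Ce^{-ct^\gamma}\qquad(t\ge0)
\end{equation}
for some $\gamma\ge2$. A bounded law, such as $\xi=\pm1$, satisfies \eqref{tail} for every $\gamma$. We say that the tail exponent is \emph{exactly} $\gamma$ if the reverse inequality also holds, with other constants. The Gaussian law of \cite{NLG} has exponent exactly $2$. An atom at zero is allowed, so one may also keep only a fixed random fraction of the quadruplets.

Put $u=a/\sqrt N$. Then $\mathcal H=-Nh(u)$, where
\[
h(u)=\operatorname{Re}Q(\bar u,u,\bar u,u),\qquad
Q(v_1,v_2,v_3,v_4)=\sum_{\mathbf k\in\mathcal R}\xi_{\mathbf k}\prod_{i=1}^4v_i(k_i).
\]
Let $\|Q\|$ be the supremum of $|Q|$ over four complex unit vectors, and let $E_N=\max_{\|u\|_2=1}h(u)$. The ground-state energy is $-NE_N$. The Gibbs measure at temperature $T$ is $Z_N^{-1}e^{Nh(u)/T}\nu(du)$, where $\nu$ is the uniform probability on the unit sphere. Lowering $T$ is equivalent to raising the pumping rate $T^{-1/2}$.

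The order parameter is the participation ratio
\[
Y_2=\langle Y\rangle,\qquad Y(u)=\sum_k|u_k|^4 .
\]
Following \cite{NLG}, equipartition means that $NY_2$ is bounded, and localization means that $Y_2$ stays away from zero. Pseudo-localization means that $Y_2\to0$ while $NY_2\to\infty$.

Throughout,
\[
L=\ln N,\qquad \ell=\ln\ln N,
\]
and $N$ is large. The signs $\lesssim$ and $\asymp$ hide constants that depend only on $\gamma$ and the law of $\xi$. ``With high probability'' refers to the disorder as $N\to\infty$.

\subsection{Connectivity}

We begin with a heuristic explanation of the exponents, which is not used in the proofs. The power counting of \cite{NLG} evaluates the energy of a typical quadruplet. The Gibbs measure, however, can select the best place in the spectrum.

A comb of $s$ consecutive modes contains of order $s^3$ resonances. All their couplings are positive and of size $z$ with probability about $\exp(-cs^3z^\gamma)$, so such a comb exists somewhere if $s^3z^\gamma\lesssim L$. Sharing the intensity equally among its modes gives
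\[
h\asymp zs\asymp s^{1-3/\gamma}L^{1/\gamma},\qquad Y=1/s .
\]
For $\gamma<3$ the best comb has $s\asymp1$. For $\gamma>3$ it has $z\asymp1$ and $s\asymp L^{1/3}$. Rare aligned blocks play a similar role in Seginer's work on random sign matrices \cite{Seg}.

The difficulty is to show that no other configuration does much better. Call a quadruple of complex vectors \emph{$\delta$-flat} if all four satisfy $\|v_i\|_2\le1$ and at least three satisfy $\|v_i\|_\infty^2\le\delta$.

\begin{proposition}\label{key}
Suppose that the couplings in $Q$ are independent and satisfy $\Ex e^{t\xi_{\mathbf k}}\le e^{\sigma^2t^2/2}$ for all real $t$. With probability at least $1-1/N$, for all $\delta\in[1/L,1]$ and all $\delta$-flat quadruples,
\begin{equation}\label{keyeq}
|Q(v_1,v_2,v_3,v_4)|\le C\sigma\ln(e/\delta)\sqrt{\delta L},
\end{equation}
where $C$ is an absolute constant.
\end{proposition}

The proof is in Appendix~\ref{appA}. Since $\gamma\ge2$, the proposition applies to our couplings with $\sigma\lesssim1$. Taking $\delta=1$ gives $\|Q\|\lesssim\sqrt L$.

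We will often \emph{split a vector at $\delta$}. Its \emph{heavy} part keeps the entries with $|v(k)|^2>\delta$, and its \emph{light} part keeps the others. If $\|v\|_2\le1$, the heavy part has $\|\cdot\|_1$-norm at most $\delta^{-1/2}$.

\subsection{Coupling tails and the ground state}

There are at most $N^3$ couplings. By \eqref{tail}, with high probability they are all bounded by a deterministic power of two $z_*\asymp L^{1/\gamma}$. Write
\[
Q=\sum_{z=1,2,4,\dots,z_*}Q_z,\qquad M_z=e\,(z_*/z)^\gamma\asymp L/z^\gamma .
\]
Here $Q_1$ keeps the couplings with $|\xi|\le1$, and for $z\ge2$ the form $Q_z$ keeps those with $z/2<|\xi|\le z$. There are $O(\ell)$ such slices, and each obeys two bounds.

First, once two indices are fixed, \eqref{fmc} puts the other two in bijection. By Cauchy--Schwarz, for every ordering $a,b,c,d$ of the four arguments,
\begin{equation}\label{young}
|Q_z|\le z\,\|v_a\|_1\|v_b\|_1\|v_c\|_2\|v_d\|_2 .
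\end{equation}

Second, let $\eta$ be symmetric with $|\eta|\le z$ and $\Prob(\eta\ne0)\le e^{-q}$. With $w=z|t|$,
\[
\Ex e^{t\eta}\le1+e^{-q}(\cosh w-1)\le e^{2w^2/q}.
\]
For $w\ge q/2$ the last step follows by bounding the middle term by $e^w$. For $w<q/2$ it follows from $\cosh w-1\le w^2e^w/2$ and $e^{-q/2}\le2/q$. For large $z$ we can take $q\asymp z^\gamma$, and the finitely many other slices have bounded symmetric couplings. So Proposition~\ref{key} applies to $Q_z$ with $\sigma\lesssim z^{1-\gamma/2}$. With high probability, for all $z$, all $\delta\in[1/L,1]$ and all $\delta$-flat quadruples,
\begin{equation}\label{slice}
|Q_z|\lesssim z\ln(e/\delta)\sqrt{\delta M_z}.
\end{equation}

\begin{lemma}\label{gs}
With high probability:
\begin{enumerate}
\item[(i)] if $\gamma>3$, then $L^{1/3}\lesssim E_N\le\|Q\|\lesssim L^{1/3}\ell^{2/3}$;
\item[(ii)] if the tail exponent is exactly $\gamma\in[2,3)$, then $E_N\asymp\|Q\|\asymp L^{1/\gamma}$.
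\end{enumerate}
\end{lemma}

\begin{proof}
Split four unit vectors at $\delta$ and expand $Q_z$. By \eqref{young}, a term with at least two heavy factors is at most $z/\delta$. Every other term is $\delta$-flat and obeys \eqref{slice}. The choice $\delta=(M_z\ln^2M_z)^{-1/3}$ lies in $[1/L,1]$ and gives
\begin{equation}\label{normz}
\|Q_z\|\lesssim z\,(M_z\ln^2M_z)^{1/3}.
\end{equation}
If $\gamma>3$, the sum over $z$ is $\lesssim L^{1/3}\ell^{2/3}\sum_zz^{1-\gamma/3}\lesssim L^{1/3}\ell^{2/3}$. If $\gamma<3$, put $z=2^{-j}z_*$. The sum is then $\lesssim z_*\sum_{j\ge0}2^{-j(1-\gamma/3)}(j+1)^{2/3}\lesssim L^{1/\gamma}$.

For the lower bound in (i), fix $t_0>0$ with $p_0=\Prob(\xi\ge t_0)>0$, and let $s=\lfloor(L/(2\ln(1/p_0)))^{1/3}\rfloor$. A block of $s$ consecutive modes contains at most $s^3$ quadruplets of $\mathcal R$. It contains at least $cs^3$, as one sees from the sets $\{k,k+i,k+j,k+i+j\}$ with $1\le i<j\le s/4$ and $k$ in the first half of the block. All the couplings of the block are at least $t_0$ with probability at least $p_0^{s^3}\ge N^{-1/2}$. Disjoint blocks are independent, so with high probability one of the $\lfloor N/s\rfloor$ blocks has this property. The vector equal to $s^{-1/2}$ on that block and zero elsewhere has $h\ge ct_0s$.

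For (ii), use $\lfloor N/4\rfloor$ disjoint blocks of four consecutive modes. Each contains exactly one quadruplet. With high probability one of these couplings exceeds $cL^{1/\gamma}$, and the uniform vector on its block has $h\ge cL^{1/\gamma}/16$.
\end{proof}

\section{Pseudo-localization}

Our main result is the following.

\begin{theorem}[Pseudo-localized phase]\label{main}
Let $\gamma>3$ and put $\kappa=\min\{\frac13,\frac43-\frac4\gamma\}>0$. For every fixed $T>0$, with high probability,
\begin{equation}\label{mainbound}
\frac{1}{(\ln N)^{1/3}(\ln\ln N)^{3}}\ \lesssim\ Y_2\ \lesssim\ \frac{(\ln\ln N)^{7}}{(\ln N)^{\kappa}} .
\end{equation}
The same bounds hold for $Y(u)$ outside a set of Gibbs probability $e^{-N}$. In particular, for bounded couplings, and more generally for $\gamma\ge4$,
\[
Y_2=(\ln N)^{-1/3+o(1)} .
\]
\end{theorem}

The upper bound excludes condensation, because $\max_k|a_k|^2\le N\sqrt{Y}=o(N)$. The lower bound excludes equipartition. The condition $\gamma>3$ cannot be replaced by any smaller threshold.

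\begin{theorem}[Condensation for heavier tails]\label{cond}
Let the tail exponent be exactly $\gamma\in[2,3)$. There are constants $\delta,c>0$ such that, for every fixed $T>0$, the following holds with high probability. Outside a set of Gibbs probability $e^{-N}$, the modes with $|a_k|^2>\delta N$ carry at least a fraction $c$ of the intensity. In particular $Y_2\gtrsim1$.
\end{theorem}

Thus Gaussian couplings condense, while Gaussian couplings truncated at any fixed number of standard deviations are pseudo-localized.

To locate the onset of the phase, let $X(u)$ be the fraction of the intensity carried by the modes with $|a_k|^2>L^{1/3}$. Define
\[
b_c=\min_{0<x<1}\frac{-\ln(1-x)}{x^2}\approx2.455 .
\]

\begin{theorem}[First-order onset]\label{onset}
Let $\gamma>3$ and $T=E_N/b$, with $b>0$ fixed. Then, in probability,
\[
\frac1N\ln Z_N\longrightarrow\max_{0\le x<1}\big[bx^2+\ln(1-x)\big].
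\]
If $b<b_c$, then $X$ concentrates at $0$ under the Gibbs measure. If $b>b_c$, then $X$ concentrates at $\frac12(1+\sqrt{1-2/b})$, and with high probability $L^{-1/3}\ell^{-3}\lesssim Y_2=o(1)$.
\end{theorem}

The transition temperature is therefore $E_N/b_c=(\ln N)^{1/3+o(1)}$. There $X$ jumps from $0$ to about $0.715$. Theorem~\ref{onset} is proved in Appendix~\ref{appB}.

We now prove the first two theorems. We work on the event where the bounds of Section~2 hold. The first step is that equilibrium configurations have almost the ground-state energy.

\begin{lemma}\label{gibbs}
Let $\Delta=1+T(1+2\ln(3L))$. The set $\{h<E_N-\Delta\}$ has Gibbs probability at most $e^{-N}$.
\end{lemma}

\begin{proof}
On the sphere, $h$ is Lipschitz with constant $4\|Q\|\lesssim\sqrt L$. Hence $h\ge E_N-1$ within distance $1/L$ of a maximizer. The unit sphere of $\mathbb R^{2N}$ is covered by $(3L)^{2N}$ caps of that radius, so each cap has measure at least $(3L)^{-2N}$. It follows that $Z_N\ge(3L)^{-2N}e^{N(E_N-1)/T}$, which gives the claim.
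\end{proof}

The second step is that all such configurations have the same kind of spectrum.

\begin{lemma}\label{shape}
Let $\gamma>3$ and $0\le\varepsilon\le1/2$. Every unit vector $u$ with $h(u)\ge(1-\varepsilon)E_N$ satisfies
\[
L^{-1/3}\ell^{-3}\lesssim Y(u)\lesssim\varepsilon^2+\ell^7L^{-\kappa}.
\]
\end{lemma}

\begin{proof}
\emph{Lower bound.} Split $u$ at $\delta=c_1L^{-1/3}\ell^{-2}$, and let $\mu$ be the squared Euclidean norm of the heavy part. Expand $h(u)$ into sixteen terms. By \eqref{keyeq}, the five terms with at most one heavy factor total $O(\ell\sqrt{\delta L})=O(\sqrt{c_1}L^{1/3})$. For $c_1$ small this is at most $E_N/4$. Each of the other eleven terms is at most $\|Q\|\mu$. Therefore
\begin{equation}\label{heavy}
E_N/4\le11\,\|Q\|\,\mu .
\end{equation}
Lemma~\ref{gs} gives $\mu\gtrsim\ell^{-2/3}$, and so $Y(u)\ge\mu\delta\gtrsim L^{-1/3}\ell^{-3}$.

\emph{Upper bound.} For an integer $1\le s\le L$, let $w$ be the restriction of $u$ to its $s$ largest entries, and put $\mu_s=\|w\|_2^2$. By homogeneity,
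\begin{equation}\label{remove}
h(u-w)\le E_N(1-\mu_s)^2\le E_N(1-\mu_s).
\end{equation}
By telescoping, $h(u)-h(u-w)$ is the real part of a sum of four values of $Q$. In each of them one argument is $w$ or $\bar w$, and the other three have norm at most one.

Consider such a value for the slice $Q_z$, and put $\delta=\ell^{-1}\sqrt{s/M_z}\ge1/L$. If $\delta\le1$, split the other three arguments at $\delta$. When all three are light, use \eqref{slice}. Otherwise use \eqref{young} with $\|w\|_1\le\sqrt{s\mu_s}$. This gives
\[
|Q_z|\lesssim z\sqrt{\mu_s}\,\big(\ell\sqrt{\delta M_z}+\sqrt{s/\delta}\,\big)\lesssim z\sqrt{\mu_s}\;\ell^{1/2}(sM_z)^{1/4}.
\]
If $\delta>1$, then $M_z<s$, and the same bound follows from \eqref{slice} at flatness $1$.

Let $g=\min\{\gamma,4\}$. Since $zM_z^{1/4}\asymp z^{1-\gamma/4}L^{1/4}\lesssim L^{1/g}$, summing over the $O(\ell)$ slices gives
\[
|h(u)-h(u-w)|\lesssim\sqrt{\mu_s}\;\ell^{3/2}s^{1/4}L^{1/g}.
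\]
Combine this with \eqref{remove} and $E_N\gtrsim L^{1/3}$. We obtain $\mu_s\le\varepsilon+\alpha\sqrt{\mu_s}$, where $\alpha\lesssim\ell^{3/2}s^{1/4}L^{1/g-1/3}$. Hence $\mu_s\le2\varepsilon+\alpha^2$. As $\kappa=4/3-4/g$, this reads
\begin{equation}\label{tops}
\mu_s\lesssim\varepsilon+\ell^3\sqrt s\,L^{-\kappa/2}.
\end{equation}
The $s$-th largest of the numbers $|u_k|^2$ is at most $\mu_s/s$, and it is always at most $1/s$. Consequently
\[
Y(u)\lesssim\sum_{s\le L}\frac{\varepsilon^2+\ell^6sL^{-\kappa}}{s^2}+\sum_{s>L}\frac1{s^2}\lesssim\varepsilon^2+\ell^7L^{-\kappa}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma~\ref{gibbs}, outside a set of Gibbs probability $e^{-N}$ we may apply Lemma~\ref{shape} with $\varepsilon=\Delta/E_N$. At fixed $T$, Lemma~\ref{gs} gives $\varepsilon^2=O(\ell^2L^{-2/3})=o(L^{-\kappa})$. Since $0\le Y\le1$, the exceptional set does not affect the bounds on $Y_2$.
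\end{proof}

\begin{proof}[Proof of Theorem \ref{cond}]
On a $\delta$-flat quadruple, bound each slice $z=2^{-j}z_*$ by the smaller of \eqref{slice} and \eqref{normz}:
\[
|Q|\lesssim L^{1/\gamma}\sum_{j\ge0}\min\Big\{2^{j(\gamma/2-1)}\ln(e/\delta)\sqrt\delta,\ \ 2^{-j(1-\gamma/3)}(j+1)^{2/3}\Big\}.
\]
The series tends to zero as $\delta\to0$, by dominated convergence. By Lemma~\ref{gs}(ii), we can fix $\delta>0$, independent of $N$, such that $|Q|\le E_N/20$ on all $\delta$-flat quadruples.

By Lemma~\ref{gibbs}, $h(u)\ge E_N/2$ outside a set of Gibbs probability $e^{-N}$. Splitting such a $u$ at $\delta$ gives \eqref{heavy} again. Now $\|Q\|\asymp E_N$, so $\mu\gtrsim1$ and $Y(u)\ge\mu\delta\gtrsim1$.
\end{proof}

\section{Conclusions}

The pseudo-localized phase proposed in \cite{NLG} is a true equilibrium phase of the mode-locked network, provided that the coupling tails are light enough. For bounded couplings, \eqref{heavy} and \eqref{tops} show that its characteristic number of bright modes is $(\ln N)^{1/3}$, up to powers of $\ln\ln N$. The cube root, and the critical tail exponent $3$, both come from the $s^3$ resonances that $s$ modes can form. In the same regime the energy per mode diverges like $(\ln N)^{1/3+o(1)}$, so the usual normalization of the couplings does not make the ground-state energy extensive.

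These results concern $N\to\infty$. At $N=104$ one has $(\ln N)^{1/3}<1.7$, so they do not conflict with the data of \cite{NLG}. They show that the fitted power law cannot continue to large $N$.

Several questions remain open. We have not removed the powers of $\ln\ln N$, and we have not treated $\gamma=3$. For $3<\gamma<4$ we prove pseudo-localization, but the two exponents in \eqref{mainbound} differ. Above the transition we prove $X\to0$, which is weaker than $NY_2=O(1)$. Finally, we make no claim about replica symmetry breaking or about the entropy of the thermally averaged spectrum.

\appendix
\section{Flat spectra and the interaction network}\label{appA}

We prove Proposition~\ref{key}. We may assume that $\sigma=1$ and, at the cost of a constant factor, that $\delta$ is a power of two. After reflecting the second and fourth indices, every quadruplet satisfies $k_1+k_2+k_3+k_4=0$ in $\mathbb Z_N$. Put $\lambda=\ln(e/\delta)$. Since $\delta L\ge1$, we have $\lambda\lesssim\ell$ and
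\begin{equation}\label{absorb}
\ell\le\lambda+\delta L\le2\lambda^2\delta L .
\end{equation}

We organize the union bound by description lengths. A \emph{description} of an object is a self-delimiting binary string from which the object can be recovered, given $N$, $\delta$ and the level $\theta$ under consideration. A list of $n$ integers of size $N^{O(1)}$, preceded by its length, costs $O((n+1)L)$ bits. Kraft's inequality states that the shortest lengths $b(\omega)$ of the objects $\omega$ satisfy $\sum_\omega2^{-b(\omega)}\le1$. No description will depend on the couplings.

\subsection{Level sets of convolutions}

Part (a) of the next lemma is a weighted variant of \cite[Theorem 3.1]{SY} and uses their edge-coloured graph. Part (b) is a sampling argument.

\begin{lemma}\label{cover}
Let $f_1,f_2,f_3\ge0$ be functions on $\mathbb Z_N$, each with sum at most $1$, and suppose that $f_1,f_2\le\delta$. For $1/N<\theta\le\delta$, put
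\[
A=\{k:\ f_1*f_2*f_3(k)>\theta\},\qquad
S(\theta)=\sum_{i=1}^3\ \sum_{k:\,f_i(k)>\theta/6}\min\{1,\delta f_i(k)/\theta\}.
\]
There is a set $B\supseteq A$ with the following properties.
\begin{enumerate}
\item[(a)] If $\theta\ge\delta^2$, then $\ln|B|\lesssim\lambda^2$, and $B$ has a description of $O(L\lambda\delta/\theta)$ bits.
\item[(b)] If $\theta<\delta^2$, then $|B|\lesssim\lambda/\theta$, and $B$ has a description of $O\big(L\lambda(1+S(\theta))+L\delta|A|\big)$ bits.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f_i'$ keep only the entries of $f_i$ that exceed $\theta/6$. Each $f_i'$ has at most $6/\theta$ nonzero entries. Each of the three truncations changes the convolution by at most $\theta/6$, so
\[
\psi:=f_1'*f_2'*f_3'>\theta/2\quad\text{on }A.
\]

(a) Let $m=\lceil\log_2(12/\delta^2)\rceil$, so that $m\lesssim\lambda$ and $2^m>6/\theta$. Choose a maximal set $D\subseteq A$ that admits no nontrivial relation
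\begin{equation}\label{relation}
\sum_{d\in D}\epsilon_d\,d=0,\qquad\epsilon_d\in\{0,\pm1,\pm2\},\qquad\sum_d|\epsilon_d|\le2m .
\end{equation}
Let $B$ consist of those $k$ for which $k$ or $2k$ is a signed sum of at most $2m$ elements of $D$, with repetitions allowed. Maximality gives $A\subseteq B$. An equation $2k=t$ has at most two solutions in $\mathbb Z_N$, so $|B|\le3(2|D|+1)^{2m}$. The set $B$ is described by listing $D$. It therefore suffices to prove
\begin{equation}\label{dim}
|D|\le12m\delta/\theta .
\end{equation}

Fix $t\in\mathbb Z_N$. Form a bipartite graph whose two sides are the supports of $f_1'$ and $f_2'$. Join $i$ to $j$ if $i+j+t\in D$, and use this element of $D$ as the colour of the edge. The edges at any one vertex have distinct colours.

We claim that every nonempty subgraph has a vertex of degree less than $3m$. Suppose that some subgraph has minimum degree at least $3m$. From a fixed vertex of it there are at least $(2m)^m$ walks of length $m$ with pairwise distinct colours. A walk is determined by its colours $d_1,\dots,d_m$, and its endpoint is a fixed element plus $d_m-d_{m-1}+d_{m-2}-\cdots$.

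Associate with each walk the pair formed by its set of odd-step colours and its set of even-step colours. At most $m!\le m^m$ walks give the same pair, so at least $2^m$ pairs occur. All the endpoints lie on one side of the graph, which has fewer than $2^m$ vertices. Two different pairs thus have the same endpoint. Subtracting their alternating sums gives a nontrivial relation \eqref{relation}, a contradiction.

By the claim, we can delete the vertices one at a time, each having fewer than $3m$ remaining edges. Charge every edge to the endpoint deleted first, and bound the weight of the other endpoint by $\delta$. This gives
\[
\sum_{d\in D}f_1'*f_2'(d-t)=\sum_{\text{edges }ij}f_1'(i)f_2'(j)\le3m\delta\,(\|f_1'\|_1+\|f_2'\|_1)\le6m\delta .
\]
Multiply by $f_3'(t)$ and sum over $t$. Then $|D|\theta/2\le\sum_{d\in D}\psi(d)\le6m\delta$, which is \eqref{dim}.

(b) Put $n=\lceil560\,\delta/\theta\rceil$. Round every number $f_i'(k)$ at random to an adjacent multiple of $1/n$, independently over $(i,k)$ and preserving its mean. The results $\tilde f_i$ satisfy
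\[
\operatorname{Var}\tilde f_i(k)\le f_i'(k)/n,\qquad\Prob(\tilde f_i(k)\ne0)\le\min\{1,nf_i'(k)\}.
\]
Let $\tilde\psi=\tilde f_1*\tilde f_2*\tilde f_3$, which has mean $\psi$. Expanding in the centred rounding errors writes $\tilde\psi(k)-\psi(k)$ as a sum of seven orthogonal terms.

The term that is linear in the errors of $f_1'$ has variance at most
\[
\frac1n\sum_jf_1'(j)\,\big[f_2'*f_3'(k-j)\big]^2\le\frac{\delta}{n}\,\psi(k).
\]
The other two linear terms obey the same bound, because the convolution of any two of the $f_i'$ is at most $\delta$. Since $f_i'\le1$, each quadratic term has variance at most $\psi(k)/n^2$, and the cubic term has variance at most $\psi(k)/n^3$. Using $\theta<\delta^2$,
\[
\operatorname{Var}\tilde\psi(k)\le\Big(\frac{3\delta}n+\frac4{n^2}\Big)\psi(k)\le\frac{\theta\,\psi(k)}{80}.
\]
Chebyshev's inequality gives $\Prob(\tilde\psi(k)\le\theta/4)\le1/10$ for every $k\in A$.

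Let $A'\subseteq A$ be nonempty. By Markov's inequality, each of the following events has probability at most $1/5$:
\begin{itemize}
\item the set $B'=\{\tilde\psi>\theta/4\}$ misses more than half of $A'$;
\item $\|\tilde\psi\|_1>5$;
\item the $\tilde f_i$ have more than $5\cdot561\,S(\theta)$ nonzero entries in total.
\end{itemize}
Choose an outcome in which none of them occurs. Then $B'$ covers at least half of $A'$, and $|B'|\le20/\theta$. Listing the nonzero entries of the integer-valued functions $n\tilde f_i$ describes $B'$ with $O(L(1+S(\theta)))$ bits.

Repeat this construction $\lceil\log_2(1/\delta)\rceil$ times, each time on the part of $A$ not yet covered. At most $\delta|A|$ points remain, and we list them. The union $B$ of all these sets has the required properties, since $|A|\le1/\theta$.
\end{proof}

\subsection{Chaining}

\emph{Discretization.} Taking real and imaginary parts and dividing by $3$ costs only a constant factor. So let the $v_i$ be real, with $(3v_i)$ a $\delta$-flat quadruple.

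Let $G=\{\pm2^{-j}:0\le j\le\lceil\log_2N\rceil\}$. For each entry $t$ of each vector, let $t^*$ be the least positive element of $G$ with $t^*\ge|t|$. Then $t^*\le\max\{2|t|,1/N\}$. The form $Q$ is affine in each entry, so on the box $\prod[-t^*,t^*]$ its modulus is largest at a vertex. Every vertex is a $\delta$-flat quadruple. It is therefore enough to treat $\delta$-flat quadruples $v$ with entries in $G$.

\emph{The chain.} Call $(i,k)\in\{1,2,3,4\}\times\mathbb Z_N$ a site. Put $x_i=v_i^2$ and
\[
\phi_i(k)=x_a*x_b*x_c(-k),\qquad\{a,b,c\}=\{1,2,3,4\}\setminus\{i\}.
\]
At least two of $x_a,x_b,x_c$ are bounded by $\delta$. In particular $\phi_i\le\delta$, and also $\sum_k\phi_i(k)\le1$.

Let $\theta_r=2^{-r}\delta$, and let $R\lesssim L$ be the least integer with $\theta_R\le1/N$. For $r<R$, let $A_r$ be the set of sites with $\phi_i(k)>\theta_r$. Let $A_R$ be the set of all sites. Then $A_0=\emptyset$, and summing geometric series gives
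\begin{equation}\label{sizes}
\sum_{r=1}^R\theta_r|A_r|\le2\sum_{i,k}\phi_i(k)+4\le12 .
\end{equation}

Let $v^{(r)}$ agree with $v$ on $A_r$ and vanish elsewhere. Then
\[
Q(v)=\sum_{r=1}^R\Delta_r,\qquad\Delta_r=Q(v^{(r)})-Q(v^{(r-1)})=\sum_{\mathbf k}\xi_{\mathbf k}\,c_{r,\mathbf k}.
\]
Every quadruplet that contributes to $\Delta_r$ contains a site of $A_r\setminus A_{r-1}$. At such a site $\phi_i(k)\le2\theta_r$. Hence
\begin{equation}\label{var}
\sum_{\mathbf k}c_{r,\mathbf k}^2\le2\theta_rm_r,\qquad m_r=\sum_{(i,k)\in A_r\setminus A_{r-1}}x_i(k),\qquad\sum_rm_r\le4 .
\end{equation}

The coefficient vector $c_r$ is determined by the record $(A_r,A_{r-1},v|_{A_r})$. Let $b_r$ be the length of the shortest description of this record. For a fixed record, the sub-Gaussian bound gives
\[
\Prob\Big(|\Delta_r|>\|c_r\|_2\sqrt{2(b_r+2L)}\Big)\le2N^{-2}e^{-b_r}.
\]
Sum over the records using Kraft's inequality, and then over the $O(L\ell)$ pairs $(r,\delta)$. With probability at least $1-1/N$, none of these events occurs. In that case \eqref{var} and Cauchy--Schwarz give, for all $v$ at once,
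\begin{equation}\label{chain}
|Q(v)|\lesssim\Big(\sum_{r=1}^R\theta_r(b_r+L)\Big)^{1/2}.
\end{equation}

\emph{The cost of the records.} For $r<R$ and each $i$, let $A=\{k:(i,k)\in A_r\}$. Up to a reflection, this is a level set as in Lemma~\ref{cover}. Describe it by giving the set $B$, the number $|A|$, and the index of $A$ among the $\binom{|B|}{|A|}$ subsets of that size. The set $A_R$ needs no description. Then, for each site of $A_r$, give the value of $v$ and say whether the site lies in $A_{r-1}$. The contributions to the sum in \eqref{chain} are as follows.

\begin{enumerate}
\item The values cost $O(\ell)$ bits per site, since $|G|\lesssim L$. By \eqref{sizes} they contribute $O(\ell)$. The terms $O(L)$ present at each level contribute $O(\delta L)$.

\item There are $O(\lambda)$ levels with $\theta_r\ge\delta^2$. At each of them the set $B$ contributes $O(L\lambda\delta)$, for a total of $O(\lambda^2\delta L)$. The indices cost $O(\lambda^2)$ bits per site and contribute $O(\lambda^2)$.

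\item At the levels with $\theta_r<\delta^2$, we use that for every $f>0$,
\[
\sum_{r:\,\theta_r<6f}\min\{\theta_r,\delta f\}\le\delta f\,\big(3+\log_2(6/\delta)\big)\lesssim\lambda\delta f .
\]
Thus $\sum_r\theta_rS(\theta_r)\lesssim\lambda\delta$. Together with \eqref{sizes}, this shows that the sets $B$ contribute $O(\lambda^2\delta L)$.

\item At the same levels, put $\rho_r=\theta_r|A|\le1$. The index of $A$ contributes
\[
O\Big(\theta_r\ln\binom{|B|}{|A|}\Big)\lesssim\rho_r\ln(C\lambda/\rho_r)\lesssim(\rho_r+1/L)\,\ell .
\]
By \eqref{sizes} and $R\lesssim L$, these terms sum to $O(\ell)$.
\end{enumerate}

By \eqref{absorb}, the total is $O(\lambda^2\delta L)$. Inserting it in \eqref{chain} proves Proposition~\ref{key}.\qed

\section{The transition}\label{appB}

We prove Theorem~\ref{onset}. A similar competition between the energy of a rare structure and the entropy of the sphere occurs in heavy-tailed models \cite{Kim}.

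We need one more estimate. With high probability, for each $i$ and all complex vectors,
\begin{equation}\label{bulk}
|Q(v_1,v_2,v_3,v_4)|\lesssim\sqrt N\,\|v_i\|_\infty\prod_{j\ne i}\|v_j\|_2 .
\end{equation}
Up to a constant factor, it suffices to check this for $v_i\in\{\pm1\}^N$, with the other three vectors in a $1/2$-net of the real unit sphere of size at most $5^N$. Any three indices determine the fourth, so each such value of $Q$ is sub-Gaussian with parameter $O(1)$. A union bound over the $2^N5^{3N}$ choices gives \eqref{bulk}.

Put $K=L^{1/3}$ and $F(x)=bx^2+\ln(1-x)$. The Gibbs weight is $e^{Nbh(u)/E_N}$.

\emph{Upper bound.} Split $u$ at $K/N$ and call the heavy part $w$, so that $\|w\|_2^2=X(u)$. By \eqref{bulk} and Lemma~\ref{gs}, uniformly in $u$,
\begin{equation}\label{hw}
h(u)=h(w)+O(\sqrt K)=h(w)+o(E_N),\qquad h(w)\le E_NX(u)^2 .
\end{equation}
The vector $w$ has at most $n=\lfloor N/K\rfloor$ nonzero entries. Under $\nu$, the intensity fraction of $n$ given modes has the Beta$(n,N-n)$ law. It exceeds $x$ with probability $\Prob(\mathrm{Bin}(N-1,x)<n)$. Since $n=o(N)$, for fixed $x\in[0,1)$,
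\begin{equation}\label{beta}
\nu(X\ge x)\le\binom Nn(1-x)^{N-n}\sum_{j<n}\binom{N-1}j=(1-x)^Ne^{o(N)}.
\end{equation}
Divide $[0,1]$ into finitely many short intervals, and apply \eqref{hw} and \eqref{beta} on each. This gives $N^{-1}\ln Z_N\le\max F+o(1)$.

\emph{Lower bound.} Let $u_*$ maximize $h$, and write
\[
u=\sqrt{x'}\,e^{i\varphi}u_*+\sqrt{1-x'}\,y,
\]
where $y$ is a unit vector orthogonal to $u_*$. Under $\nu$, the variable $x'$ has density $(N-1)(1-x')^{N-2}$. The vector $y$ is independent of it and uniform on the sphere of the orthogonal complement. In particular $\Ex\sum_k|y_k|^4\le2/(N-1)$.

Split $y$ at $K/N$. The squared norm of its heavy part is at most $(N/K)\sum_k|y_k|^4$, and so is at most $5/K$ with probability at least $1/2$. On that event, by \eqref{bulk}, the terms of $h(u)$ that contain $y$ total
\[
O\big(\sqrt K+\|Q\|K^{-1/2}\big)=O(L^{1/6}\ell^{2/3})=o(E_N).
\]
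Hence $h(u)=E_N(x'^2+o(1))$ there. For fixed $x\in[0,1)$, restricting to $x'\in[x,x+1/N]$ gives $N^{-1}\ln Z_N\ge F(x)-o(1)$. This proves the formula for the free energy.

\emph{The two phases.} We have $F(0)=0$, and the only possible interior local maximum of $F$ is the larger root of $2bx(1-x)=1$. So $F$ has a unique maximizer $x_b$ when $b\ne b_c$. It is $0$ for $b<b_c$, and it is $\frac12(1+\sqrt{1-2/b})$ for $b>b_c$.

Fix $\eta>0$. Apply the interval argument of the upper bound to the set where $|X-x_b|>\eta$ or $h(w)<(X^2-\eta)E_N$. Comparing with the lower bound on $Z_N$, we find that this set has exponentially small Gibbs probability. Hence $X$ concentrates at $x_b$.

If $b>b_c$, it also follows that $\hat w=w/\|w\|_2$ satisfies $h(\hat w)\ge(1-o(1))E_N$ with Gibbs probability tending to one. Lemma~\ref{shape} applies to $\hat w$, and $Y(u)=X^2Y(\hat w)+O(K/N)$. Since $x_b>1/2$, we conclude that $L^{-1/3}\ell^{-3}\lesssim Y_2=o(1)$.\qed

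\end{document}
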